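\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\PT}[1]{\mathbf{#1}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Riesz Equilibrium for Multiple Sources on the Sphere:\\ Finiteness Theorems for Overlapping Regions of Influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimal energy problem on $\Sd$, $d\ge3$, for the Riesz parameter $s=d-2$ in the field of finitely many positive point charges. The charges have arbitrary size, so their caps of influence may overlap. For $d=2$ complex analysis shows that the equilibrium support has finite topology and finitely many singular boundary points. We prove a corresponding theorem in every dimension for sources on a great two-sphere, and thus for any three sources. The support has finite Betti numbers, and its boundary is real analytic outside finitely many points and closed analytic curves. If the field is multiplied by $\lambda>0$, the whole boundary is analytic except for a locally finite set of values of $\lambda$. The same holds for subharmonic quadrature domains in $\R^d$ with coplanar nodes. The main step is a unique continuation theorem for the gap between two charge-free regions that touch to infinite order along a curve.
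\end{abstract}

\section{Introduction}

Denote by $\Sd$ the unit sphere of $\R^{d+1}$ and by $\sigma_d$ its normalized surface measure. Throughout, $d\ge3$ and the Riesz parameter has the exceptional value $s=d-2$. The \emph{potential} and \emph{energy} of a positive measure $\mu$ on $\Sd$ are
\[
U^\mu(\PT x):=\int|\PT x-\PT y|^{2-d}\dd\mu(\PT y),\qquad \mathcal I(\mu):=\int U^\mu\dd\mu .
\]
Positive charges $q_1,\dots,q_m$ at points $\PT a_1,\dots,\PT a_m\in\Sd$ exert the \emph{external field}
\begin{equation}\label{field}
Q(\PT x):=\sum_{i=1}^m q_i|\PT x-\PT a_i|^{2-d}.
\end{equation}

\begin{definition}
The \emph{equilibrium measure} $\mu_Q$ minimizes $\mathcal I(\mu)+2\int Q\dd\mu$ among probability measures on $\Sd$. Its support is denoted by $S_Q$. An \emph{optimal $N$-point configuration} minimizes $\sum_{i\ne j}[|\PT x_i-\PT x_j|^{2-d}+Q(\PT x_i)+Q(\PT x_j)]$.
\end{definition}

We rely on the following Frostman-type characterization (see \cite{DS}).

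\begin{proposition}\label{frostman}
The measure $\mu_Q$ exists and is unique. For some constant $F_Q$ one has $U^{\mu_Q}+Q\ge F_Q$ quasi-everywhere on $\Sd$ and $U^{\mu_Q}+Q\le F_Q$ on $S_Q$.
\end{proposition}

Brauchart, Dragnev, Saff and Womersley \cite{BDSW} showed that weak charges clear disjoint spherical caps. In the logarithmic case on $\mathbb S^2$ they observed numerically that overlapping caps merge into a region that looks smooth, and they asked for its description. Legg and Dragnev \cite{LD} identified this region with a union of planar quadrature domains, and Criado del Rey and Kuijlaars \cite{CK1,CK2} treated symmetric configurations. The planar theory rests on the Schwarz function. It gives algebraic boundaries, the connectivity bounds of Lee and Makarov \cite{LM}, and Sakai's classification of singular points \cite{S1,S2} (see also \cite{CR}).

For $d\ge3$ one faces an obstacle problem without a Schwarz function, and even two sources may give a transcendental boundary \cite{KL}. Much is known about the size of the singular set and about manifolds that cover it \cite{C2,FS,FZ}. Almost every member of a monotone family has no singular points if $d\le4$ \cite{FRS}, and recent preprints reach $d=5$ and $d=6$ \cite{K5,K6}. These results allow infinitely many isolated singular points and infinitely many handles. For $C^\infty$ data the topology can indeed be infinite \cite{Sch}. We know of no earlier finiteness theorem for overlapping sources in dimension $d\ge3$ that covers three sources in general position with arbitrary charges.

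Here we prove such a theorem in all dimensions, for any number of sources on a great two-sphere and for all charges (Theorem~\ref{main}). We also show that only finitely many field strengths in any bounded range produce a singular point (Theorem~\ref{main2}). Sources that do not lie on a great two-sphere are not covered.

The difficulty arises where two charge-free regions touch, since they might be joined by infinitely many small bridges. In each small ball we replace them by two regions that do not interact. The gap between these is a holomorphic function, and the error made is superlinear in the gap. This turns out to exclude contact of infinite order, unless the gap vanishes identically. A related question for branch points of the one-phase problem is studied in \cite{FSV}.

The paper is organized as follows. Section~\ref{Pre} collects the tools. Section~\ref{Main} states the first main theorem and reduces it to a local statement. Section~\ref{Two} constructs the two non-interacting regions, and Section~\ref{Ord} proves the local statement. Section~\ref{Crit} treats varying field strength and Euclidean quadrature domains, and ends with an open problem.

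\section{Obstacle Problem, Convexity, and Singular Points}\label{Pre}

Our kernel is a multiple of the Green function of $\mathcal L:=-\Delta_{\Sd}+d(d-2)/4$. For $\theta>0$ let $R_\theta$ be the smallest potential $U^\nu$, $\nu\ge0$, that majorizes $\theta-Q$, and put
\[
w_\theta:=R_\theta+Q-\theta,\qquad K_\theta:=\{w_\theta=0\}.
\]
By the standard theory \cite{PSU}, away from the sources $w_\theta$ is $C^{1,1}$ and $\mathcal Lw_\theta=-\frac{d(d-2)}4\theta\,\chi_{\{w_\theta>0\}}$. Moreover, $\nu$ is a multiple of ${\sigma_d}_{|K_\theta}$. Proposition~\ref{frostman} and the domination principle \cite{L} give
\[
U^{\mu_{\lambda Q}}=\lambda R_\theta,\qquad\theta=F_{\lambda Q}/\lambda .
\]
The mean of $R_\theta$ is therefore proportional to $1/\lambda$. As $R_\theta$ increases with $\theta$, this $\theta$ is a strictly decreasing function of $\lambda$. Positive constants are potentials, so
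\begin{equation}\label{mono}
w_{\theta'}\le w_\theta\le w_{\theta'}+\theta'-\theta,\qquad\theta<\theta'.
\end{equation}
We only consider values of $\theta$ for which $K_\theta$ has positive measure.

From now on the sources lie on $\Sigma:=\Sd\cap(\R^3\times\{0\})$, and $\pi$ is the projection of $\Sd$ onto the closed unit ball of $\R^3$. We need the following convexity property. It is a form of the inner ball condition of Gustafsson and Sakai \cite{GS1,GS2}.

\begin{lemma}\label{convex}
The function $w_\theta$ is a convex function of $\pi(\PT x)$. Hence $K_\theta=\pi^{-1}(\mathcal C)$ for a compact convex set $\mathcal C$ with nonempty interior, and $K_\theta$ is the closure of its interior.
\end{lemma}

\begin{proof}
On functions of $\zeta=\pi(\PT x)$ the Laplace--Beltrami operator acts as $\mathcal A_d=\Delta-\mathcal D(\mathcal D+d-1)$, where $\mathcal D=\zeta\cdot\nabla$. For every directional derivative $\partial$ we have $\partial\mathcal A_d=(\mathcal A_{d+2}-d)\partial$, and so
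\[
\partial^2\exp(h\mathcal A_d)=\exp\bigl(h(\mathcal A_{d+4}-2d-2)\bigr)\,\partial^2
\]
on polynomials. The heat semigroup of $\mathbb S^{d+4}$ is positive. Thus $T_h:=\exp(-h\mathcal L)$ preserves convexity of polynomials and, by approximation, of lower semicontinuous functions. Applying it to the normalized functions $(1+\zeta\cdot\PT a_i)^n$ shows that $T_h\delta_{\PT a_i}$ is convex. So is $Q-T_hQ$, a positive combination of the integrals $\int_0^hT_\tau\delta_{\PT a_i}\dd\tau$.

Let $v_0=(\theta-Q)_+$ and $v_{n+1}=\max(\theta-Q,T_hv_n)$. The functions $z_n=v_n+Q-\theta$ satisfy
\[
z_0=(Q-\theta)_+,\qquad z_{n+1}=(T_hz_n+Q-T_hQ+\mathrm{const})_+,
\]
so they are convex. The $v_n$ increase to the least non-negative majorant $v^h$ of $\theta-Q$ with $T_hv^h\le v^h$, and $v^h\le R_\theta$. As $h=2^{-j}\to0$, the $v^h$ increase to a lower semicontinuous $v$ with $T_hv\le v$ for all dyadic $h$. Such a function is a potential, so $v=R_\theta$. The last assertion holds because $\pi$ is an open map onto the ball.
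\end{proof}

Fix $\PT x_0\in\Sigma\cap\partial K_\theta$ and project stereographically from $-\PT x_0$. Write
\[
X=(x,t,y)\in\R\times\R\times\R^{d-2},\qquad X'=(t,y),
\]
so that $\PT x_0$ is the origin and $\Sigma$ is $\{y=0\}$. For a suitable $c_d>0$ the function $u=c_d(1+|X|^2)^{1-d/2}w_\theta/\theta$ satisfies, near the origin,
\begin{equation}\label{obst}
u\ge0,\qquad\Delta u=f\chi_{\{u>0\}},\qquad f=(1+|X|^2)^{-1-d/2}.
\end{equation}
It depends on $y$ only through $|y|$. We write $K=\{u=0\}$. A \emph{solution} means a solution of \eqref{obst}. A \emph{subsolution} is a continuous $z\ge0$ with $\Delta z\ge f$ on $\{z>0\}$. We use the following known facts.

\begin{itemize}
\item[(O1)] A subsolution lies below a solution if it does so on the boundary. The sum of two solutions is a subsolution, and the modulus of their difference is subharmonic. If $z\ge0$, $\Delta z\ge\varepsilon$ on $\{z>0\}$, and $z(X)>0$, then $\sup_{B_r(X)}z\ge\varepsilon r^2/(2d)$ (\emph{nondegeneracy}). See \cite{PSU}.
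\item[(O2)] A point $Z\in\partial K$ is either \emph{regular} or \emph{singular}. Near a regular point, $K$ is one side of an analytic hypersurface. At a singular point, $K$ has density zero and $u(Z+X)=P_0(X)+o(|X|^2)$ for a quadratic form $P_0\ge0$ with $\Delta P_0=f(Z)$. If a solution is uniformly close to $\frac12x_+^2$ in a ball, after rescaling, then in any smaller concentric ball its free boundary is an analytic graph. There the closeness holds with any fixed number of derivatives, up to that graph. See \cite{C1,C2,KN}.
\item[(O3)] Let $Z$ be singular and let $P\ge0$ be a quadratic form with $\Delta P=f(Z)$. Then $M(r)=r^{-d-3}\int_{\partial B_r}(u(Z+\cdot)-P)^2$ satisfies $M(r)\le M(r')+C\sqrt{r'}$ for $r<r'$, where $C$ depends only on $f$ and on a $C^{1,1}$ bound for $u$. See \cite{M,FGS}.
\item[(O4)] If $P_0$ has rank one, the remainder in (O2) is $O(|X|^{\tau_0})$ for some $\tau_0\in(2,3)$. See \cite{FS} and \cite[Lemma~2.1]{FZ}.
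\end{itemize}

\begin{lemma}\label{where}
All singular points lie on $\Sigma$. If the origin is singular, then $P_0$ depends only on $(x,t)$. Moreover, there are $c>0$ and points $Y_n\to0$, $Y_n\ne0$, whose $(x,t)$-components are $O(|Y_n|^2)$, such that $B_{c|Y_n|^2}(Y_n)\subset K$.
\end{lemma}

\begin{proof}
Off $\Sigma$ the map $\pi$ is a submersion, and $\mathcal C$ has positive density at each of its points. This gives the first claim. If $\PT b$ is interior to $\mathcal C$, then $\mathcal C$ contains a ball of radius $c\varepsilon$ about $\PT x_0+\varepsilon(\PT b-\PT x_0)$. The preimages of this center have $|y|\asymp\sqrt\varepsilon$, arbitrary direction of $y$, and $(x,t)=O(\varepsilon)$. Since $\pi$ is Lipschitz, they serve as the $Y_n$. It also follows that $P_0$ vanishes on the $y$-axes.
\end{proof}

\section{Riesz $(d-2)$-Equilibrium for Sources on a Great Two-Sphere}\label{Main}

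We can now state the first main result.

\begin{theorem}\label{main}
Let $d\ge3$ and $s=d-2$. Let $Q$ be given by \eqref{field}, with arbitrary positive charges placed on a great two-sphere $\Sigma$. Then the following hold.
\begin{itemize}
\item[\rm(a)] The boundary of $S_Q$ is a real analytic hypersurface outside a subset of $\Sigma$ that consists of finitely many points and finitely many disjoint closed analytic curves.
\item[\rm(b)] The set $\Sd\setminus S_Q$ deformation retracts onto $\Sigma\setminus S_Q$. The latter is either $\Sigma$ or a disjoint union of at most $m$ finitely connected planar domains. In particular, all \v Cech Betti numbers of $S_Q$ are finite.
\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis on the positions is automatic for $m\le3$. In electrostatic terms, the regions of influence may merge and enclose tunnels filled with free charge, but there are only finitely many tunnels. Our proof gives no bound for their number, and it does not decide whether singular curves actually occur.
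\end{remark}

The theorem rests on the following local statement, proved in Sections~\ref{Two} and~\ref{Ord}.

\begin{proposition}\label{local}
Suppose that the origin is singular and $P_0=\frac12x^2$. Then one of the following holds near the origin.
\begin{itemize}
\item[\rm(i)] $K=\{\gamma_-(X')\le x\le\gamma_+(X')\}$ with $\gamma_\pm$ analytic and $\gamma_+-\gamma_-\asymp|y|^2$.
\item[\rm(ii)] The origin is the only singular point. Each of the sets $K\cap\{y=0,\ \pm t>0\}$ is either empty or the region between two disjoint analytic graphs over the $t$-axis that tend to the origin.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{convex}, $S_Q=K_\theta$ with $\theta=F_Q$. By Lemma~\ref{where}, a singular point lies on $\Sigma$ and its form $P_0$ has rank one or two. In rank two the point is isolated in $S_Q\cap\Sigma$. In rank one Proposition~\ref{local} applies after a rotation. So the singular set, which is compact, is locally a point or an analytic arc. This proves (a).

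At a regular point on $\Sigma$ the normal to $\partial S_Q$ is tangent to $\Sigma$, by symmetry. There $S_Q\cap\Sigma$ is one side of an analytic arc. Hence $S_Q\cap\Sigma$ is locally connected, and it has finitely many components. Every component of $\Sigma\setminus S_Q$ is therefore finitely connected.

To get the retraction, move $\pi(\PT x)$ to the unit sphere along the ray from a fixed interior point of $\mathcal C$, and keep the direction of the last $d-2$ coordinates of $\PT x$. Each component of $\Sd\setminus S_Q$ contains a source, by the maximum principle for $\mathcal L$. Alexander duality gives the last assertion.
\end{proof}

Optimal configurations lie in $\{U^{\mu_Q}+Q\le F_Q\}$ by \cite[Corollary~13]{BDS}. Since this set is $K_\theta=S_Q$, we also obtain the following.

\begin{corollary}
In the setting of Theorem~\ref{main}, $\mu_Q$ is a multiple of ${\sigma_d}_{|S_Q}$, and $S_Q$ contains every optimal $N$-point configuration, $N\ge2$.
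\end{corollary}

\section{Two Regions of Influence in Contact}\label{Two}

In this section and the next, the origin is singular and $P_0=\frac12x^2$. Put $\Pi=\{x=0\}$. We start with an expansion to third order. For $f\equiv1$ it is essentially contained in \cite{FS,FRS,FSa}. We give a proof for our $f$, following the sign argument of Franceschini and Savin \cite{FSa}.

\begin{lemma}\label{cubic}
There are harmonic polynomials $P_\pm=-x(\alpha_\pm t^2+\kappa_\pm|y|^2)+c_\pm x^3$ such that
\[
u=\tfrac12x^2+P_\pm+o(|X|^3)\quad\text{on }\{\pm x\ge0\},\qquad\beta:=\alpha_+-\alpha_-\ge0 .
\]
\end{lemma}

\begin{proof}
Let $w=u-\frac12x^2$ and $\dd\mu=f\chi_K\dd X$, so that $\Delta w=O(|X|^2)-\mu$. After a dilation we work in $B_2$, and $K$ lies in a thin cone $\{|x|\le\varepsilon|X|\}$. For $\tau_0\le\tau<3$ put
\[
h_\tau=-|X|^{2-d-\tau}\,\Phi_\tau(|x|/|X|),\qquad\Phi_\tau(z)={}_2F_1\bigl(-\tau,\tau+d-2;\tfrac{d-1}2;\tfrac{1-z}2\bigr).
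\]
This function is harmonic off $\Pi$. We have
\[
\Phi_\tau(0)=\frac{\sqrt\pi\,\Gamma(\frac{d-1}2)}{\Gamma(\frac{1-\tau}2)\Gamma(\frac{\tau+d-1}2)},\qquad
\Phi_\tau'(0)=\frac{-2\sqrt\pi\,\Gamma(\frac{d-1}2)}{\Gamma(-\frac\tau2)\Gamma(\frac{\tau+d-2}2)},
\]
so $-\Phi_\tau(0)\asymp3-\tau$ and $-\Phi_\tau'(0)\asymp1$. Let $H(r)$ be the mean of $|w|$ over $B_{2r}$. Green's formula for $w$ and $h_\tau$, with a radial cutoff at the radii $r$ and $1$, gives, uniformly in $\tau$,
\begin{equation}\label{green}
\int_{\Pi\cap\{2r<|X|<1\}}\frac{u}{|X|^{d-1+\tau}}+\int_{2r<|X|<1}\Bigl(3-\tau+\frac{|x|}{|X|}\Bigr)\frac{\dd\mu}{|X|^{d-2+\tau}}\le C+Cr^{-\tau}H(r).
\end{equation}
By (O4), $I(\tau):=\int_{B_1}|X|^{2-d-\tau}\dd\mu$ is finite for $\tau=\tau_0$. Write $w$ as the Newton potential of $\mu$ plus a smooth function, and subtract from the kernel its Taylor polynomial of degree two. Since $w=o(|X|^2)$, this gives
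\begin{equation}\label{newton}
H(r)\le Cr^3+C\int_{B_1}\min\bigl(r^2|Y|^{-d},\,r^3|Y|^{-d-1}\bigr)\dd\mu(Y).
\end{equation}

Let $\tau$ range over a compact subinterval of $[\tau_0,3)$, and let $m_i$ be the part of $I(\tau)$ coming from $2^{-i}<|X|\le2^{1-i}$. By \eqref{green} and \eqref{newton},
\[
m_1+\dots+m_k\le C+C\sum_i2^{-c|i-k|}m_i .
\]
Suppose $I(\tau-\eta)<\infty$, where $0<\eta\le c/2$. Multiply by $\pi_k=\min(1,2^{\eta(n-k)})$ and sum over $k$ to get
\[
\sum_i\pi_im_i\bigl((n-i)_++1/\eta\bigr)\le C(n+1/\eta)+C\sum_i\pi_im_i .
\]
The last sum is finite. It is absorbed on the left if $\eta$ is below a fixed constant. Dividing by $n$ and letting $n\to\infty$ gives $I(\tau)<\infty$. Hence $I(\tau)<\infty$ and $H(r)=o(r^\tau)$ for all $\tau<3$. Letting $r\to0$ and then $\tau\to3$ in \eqref{green}, we find
\begin{equation}\label{dini}
\int_{\Pi\cap B_1}u\,|X|^{-d-2}+\int_{B_1}|x|\,|X|^{-d-2}\dd\mu<\infty .
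\end{equation}

In each half-space, $w$ is the Poisson integral of $u_{|\Pi\cap B_1}$, plus the Green potential of $\mu_{|B_1}$, plus a smooth function vanishing on $\Pi$ near $0$. Let $k(X,Y)$ be the Poisson kernel, or the Green function divided by $\operatorname{dist}(Y,\Pi)$. Subtract from $k$ its cubic Taylor polynomial in $X$. The mean modulus of the remainder over a half-ball of radius $r$ is at most $Cr^3|Y|^{-d-2}\min(1,r/|Y|)$. By \eqref{dini} and dominated convergence, $w=P_\pm+o(r^3)$ in mean, where the $P_\pm$ are harmonic homogeneous cubics vanishing on $\Pi$. Symmetry in $y$ gives their form.

Away from $\Pi$ the convergence is uniform by interior estimates. Near $\Pi$ it is uniform because $\Delta|w|\ge-C|X|^2$. Finally, the limit of $r^{-3}w(r\,\cdot)$ is superharmonic, which gives $\beta\ge0$.
\end{proof}

By the Cauchy--Kovalevskaya theorem there are solutions $V_\pm$ near $0$ with positivity sets $\{\pm(x-\alpha_\pm t^2-\kappa_\pm|y|^2)>0\}$. Lemma~\ref{cubic} says that $u=V_++V_-+o(|X|^3)$.

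Fix $0<\eta\le1/20$; constants may depend on $\eta$. All balls $B=B_R(Z)$, $Z=(x_Z,t_Z,y_Z)$, lie in a small neighborhood of the origin, and $cB$ denotes $B_{cR}(Z)$. A solution $v$ in $B$ is \emph{one-sided} if it differs by at most $\varepsilon_0R^2$ from $\frac12(x-x_Z)_+^2$ or from $\frac12(x_Z-x)_+^2$, where $\varepsilon_0=\varepsilon_0(\eta)$ is small. By (O2) its free boundary in $(1-\eta/8)B$ is a graph $x=\gamma(X')$. Its partial Legendre transform
\[
\omega(\xi,X'):=x\xi-v-\tfrac12\xi^2,\qquad\xi=\partial_xv,
\]
is smooth on a half-ball. It satisfies $\omega(0,X')=0$ and $\omega_\xi(0,X')=\gamma(X')$.

\begin{lemma}\label{holo}
Let $v,\tilde v$ be one-sided in $B$, on the same side, with $|v-\tilde v|\le e$.
\begin{itemize}
\item[\rm(a)] On the half-ball of radius $(1-\eta)R$ we have $|D^l(\omega-\tilde\omega)|\le CeR^{-l}$ for $l\le4$.
\item[\rm(b)] The functions $\gamma(\cdot,y_Z)$ and $\tilde\gamma(\cdot,y_Z)$ extend holomorphically to the disc $|z-t_Z|<(1-\eta)R$. There $|\gamma-x_Z|\le R$ and $|\gamma-\tilde\gamma|\le Ce/R$.
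\end{itemize}
\end{lemma}

\begin{proof}
Rescale $B$ to $B_1(0)$. Then $f$ is close to $1$ on a large complex ball, $\omega$ is small with any fixed number of derivatives, and
\begin{equation}\label{hodo}
\Delta\omega=\frac{\omega_{\xi\xi}^2+\nabla_{X'}\omega_\xi\cdot\nabla_{X'}\omega_\xi}{1+\omega_{\xi\xi}}+1-f(\xi+\omega_\xi,X').
\end{equation}
The Legendre transform and its inverse do not increase uniform distances. Also, $\omega-\tilde\omega$ solves a linear elliptic equation and vanishes for $\xi=0$. Schauder estimates give (a), even up to the radius $1-\eta/4$.

For (b) we use a complex parameter, in the manner of Angenent \cite{An}. Choose $\psi\in C_c^\infty(B_{1-\eta/2})$, even in $\xi$, with
\[
|\nabla_{\xi,y}\psi|<1,\qquad\psi(0,t,0)>\sqrt{(1-\eta)^2-t^2}\quad\text{for }|t|\le1-\eta .
\]
A mollification of $c\,(\sqrt{(1-2\eta/3)^2-t^2}-|(\xi,y)|)_+$ will do if $c<1$ is close to $1$. Let $D$ be a smooth domain between the half-balls of radii $1-\eta/2$ and $1-\eta/4$.

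For small real $\zeta$ the function $\omega^\zeta=\omega(\xi,t+\zeta\psi,y)$ equals $\omega$ on $\partial D$. It solves a transformed version of \eqref{hodo} that depends holomorphically on $\zeta$. With $J=1+\zeta\psi_t$ and $\PT g=\nabla_{\xi,y}\psi$, the Laplacian becomes $J^{-1}\operatorname{div}(M\nabla\,\cdot)$. In the variables $((\xi,y),t)$,
\[
M=\begin{pmatrix}J\,\mathrm{Id}&-\zeta\PT g\\-\zeta\PT g^T&(1+\zeta^2|\PT g|^2)/J\end{pmatrix}.
\]
For $\zeta$ in the segment $[-\mathrm i,\mathrm i]$ the matrix $\operatorname{Re}M=\operatorname{diag}\bigl(\mathrm{Id},(1-|\zeta|^2|\PT g|^2)/|J|^2\bigr)$ is positive definite. By the Lax--Milgram theorem and Schauder estimates, the linear Dirichlet problem is boundedly solvable in $C^{2,1/2}(\overline D;\mathbb C)$ for $\zeta$ in a rectangle around this segment.

For small $\varepsilon_0$ the contraction principle now gives a unique small solution of the nonlinear problem. It is holomorphic in $\zeta$, Lipschitz in the boundary values, and equal to $\omega^\zeta$ for small real $\zeta$. Since $\partial_\xi\omega^\zeta(0,t,0)=\gamma(t+\zeta\psi(0,t,0),0)$, we obtain continuations of $\gamma(\cdot,0)$ to rectangles that cover the disc. They agree on the real axis, hence on overlaps. The bounds follow from (a).
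\end{proof}

The next lemmas concern $u$ and, in Section~\ref{Crit}, nearby solutions. So let $U$ be a solution near $0$ that is radial in $y$ and obeys a fixed $C^{1,1}$ bound. Its \emph{critical level} in a ball is
\[
e(B):=\max\{U(X):X\in\overline B,\ \partial_xU(X)=0\}.
\]
Points with $\partial_xU=0$ are called \emph{critical}. The ball is \emph{flat} if $|U-\frac12(x-x_Z)^2|\le\varepsilon_1R^2$ on it, where $\varepsilon_1\ll\varepsilon_0$. Interpolation then gives $|\partial_xU-(x-x_Z)|\le C\sqrt{\varepsilon_1}R$. So the critical points lie in a thin slab, and $e(B)\le C\varepsilon_1R^2$.

\begin{lemma}\label{split}
Let $B$ be flat and $0\le e\le C\varepsilon_1R^2$. Suppose that $\{U>e\}\cap\overline B$ is the disjoint union of relatively open sets $O_\pm$ containing $Z\pm\frac R2\PT e_x$. Let $v_\pm$ be the solutions with boundary values $z_\pm:=(U-e)\chi_{O_\pm}$. Then the $v_\pm$ are one-sided, and
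\begin{equation}\label{pair}
z_\pm\le v_\pm\le z_\pm+e,\qquad0\le U-v_+-v_-\le e .
\end{equation}
Moreover, $\pm\partial_xU>0$ on $O_\pm\cap\frac34\overline B\cap\{U>Ce\}$. In particular, $e(\frac34B)\le Ce$.
\end{lemma}

\begin{proof}
The functions $z_\pm$ and $v_++v_-$ are subsolutions. Hence $z_\pm\le v_\pm$ and $v_++v_-\le U\le z_++z_-+e$, which is \eqref{pair}. Flatness shows that the $v_\pm$ are one-sided.

Let $X\in O_+\cap\frac34\overline B$ and $\ell:=U(X)>Ce$. By (O2), $\partial_xv_+(X)\ge c\sqrt\ell$ and $v_+>e$ on $B_{c\sqrt\ell}(X)$. On that ball $U-v_+$ is harmonic and lies in $[0,e]$. So $|\partial_x(U-v_+)(X)|\le C'e/\sqrt\ell<c\sqrt\ell$ if $C$ is large. The other side is symmetric.
\end{proof}

If $e\ge e(B)$, we may take $O_\pm=\{U>e,\ \pm\partial_xU>0\}$. The result is called \emph{the pair on $B$ at level $e$}. Unless stated otherwise the level is $e(B)$. By \eqref{pair}, pairs on two balls differ on their intersection by at most twice the larger level. When $y_Z=0$, we put
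\[
G:=\gamma_+-\gamma_-,\qquad A(t):=G(t,0),\qquad\Gamma:=\{x=\tfrac12(\gamma_++\gamma_-)\},\qquad\bar e:=e/R^3 .
\]
We call $A$ the \emph{gap}. It is holomorphic for $|z-t_Z|<(1-\eta)R$, and it is negative where the two regions overlap.

Let $|t-t_Z|\le\frac34R$, and let $g(t)$ be the length of the zero set of $U(\cdot,t,0)$ in $B$. Then
\begin{equation}\label{gapreal}
g(t)\le A_+(t),\qquad|A(t)|\le g(t)+C\sqrt e .
\end{equation}
Indeed, if $A(t)<0$, then $U\ge cA(t)^2$ on this line, and the minimum of $U$ there is a critical value. If $A(t)\ge0$, then $U\le e$ between the two graphs, and $U=0$ there at distance at least $C\sqrt e$ from both, by nondegeneracy. If the center $Z$ is critical, then $v_\pm(Z)\le e$, so
\begin{equation}\label{center}
|\gamma_\pm(t_Z,0)-x_Z|\le|A(t_Z)|+C\sqrt e .
\end{equation}

For $U=u$, Lemma~\ref{cubic} allows us to split $B_{2r}(0)$ along $\Pi$ at a level $o(r^3)$. Lemma~\ref{split} then shows that, as $r\to0$,
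\begin{equation}\label{start}
e(B)=o(r^3),\quad v_\pm=V_\pm+o(r^3)\qquad\text{if }B\subset B_r(0),\ R\asymp r,\ x_Z=o(r).
\end{equation}
Thus $G=\beta t^2+\kappa|y|^2+o(r^2)$, where $\kappa:=\kappa_+-\kappa_-$. Since $K$ lies between the two graphs, Lemma~\ref{where} gives
\[
\kappa>0 .
\]

\begin{definition}
The \emph{deviation} $\delta$ of a pair with $y_Z=0$ is the supremum of $|D^2\omega_\pm|+|D^3(\omega_\pm+P_\pm)|$ over the half-balls of radius $\frac34R$, in the original coordinates. The pair is \emph{good} if $\delta$, $\bar e$ and $R^{-1}|\gamma_\pm(t_Z,0)-x_Z|$ are at most $\delta_0$.
\end{definition}

Here $\delta_0$ is as small as we need; in each application the three quantities can be made arbitrarily small. By Lemma~\ref{holo}(a) they are $o(1)$ for the pairs in \eqref{start}. For a good pair, $D^2_yG\ge\kappa\,\mathrm{Id}$ and $G$ is even in $y$, so
\begin{equation}\label{opens}
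G(t,y)\ge A(t)+\tfrac12\kappa|y|^2 .
\end{equation}
Furthermore, a ball in $\frac12B$ of comparable radius, centered at height $x_Z+O(\delta_0R)$, is flat. If it is centered on $\{y=0\}$, Lemma~\ref{holo}(a) shows that its pair at any admissible level not exceeding $e$ satisfies
\begin{equation}\label{descent}
\delta_{\rm new}\le\delta+C\bar e,\qquad|A_{\rm new}^{(l)}-A^{(l)}|\le C\bar eR^{2-l},\quad l\le2 .
\end{equation}

The next lemma says that the two regions interact only at a higher order.

\begin{lemma}\label{super}
There is $p=p(d)\in(1,5/4]$ with the following property. Take a good pair, and suppose that $a:=\max_{|t-t_Z|\le R/2}(-A(t))_+\le\delta_0R^2$.
\begin{itemize}
\item[\rm(a)] Let $Y\in\Gamma\cap\frac25B$ and $Ce^{2/3}<G_0\le(R/100)^2$. If $G\ge G_0$ within distance $\sqrt{G_0}$ of $Y'$, then $U(Y)=0$.
\item[\rm(b)] We have $e(\frac14B)\le CR^3(a/R^2+\bar e)^p$.
\item[\rm(c)] The function $U$ vanishes at all critical points in $\frac14B$ with $|y|\ge R/100$.
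\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\varrho$ be the signed distance to $\Gamma$, and let $h=c_1\sqrt{G_0}$ and $\varepsilon=c_2G_0/h$. The curvatures of the three graphs are bounded, and so are the third derivatives of $v_\pm$ on their positivity sets. Hence on $B_h(Y)$
\[
v_++v_-\le\tfrac12f\,(|\varrho|-G_0/3)_+^2+C|\varrho|^3 .
\]
For $C$ large and $R$ small, the barrier
\[
\varphi=\tfrac12f\varrho^2-C|\varrho|^3+\varepsilon\bigl(|X-Y|^2-2d\varrho^2\bigr)
\]
satisfies $\varphi\ge0$ and $\Delta\varphi\le f$ there. Also $\varrho^2-(|\varrho|-G_0/3)_+^2\ge\varrho^2G_0/(3h)$. If $c_1,c_2$ are small, this dominates the terms in $|\varrho|^3$ and $\varepsilon\varrho^2$. So on $\partial B_h(Y)$
\[
\varphi-v_+-v_-\ge\varepsilon h^2=c_1c_2G_0^{3/2}\ge e .
\]
Since $(U-\varphi)_+$ is subharmonic, $U(Y)\le\varphi(Y)=0$.

(b) Let $w=C_1(a^{1/2}+e^{1/3})$ with $C_1$ large; then $w\le R/200$. By \eqref{opens} and (a), $U=0$ on $\Gamma\cap\frac25B\cap\{|y|\ge w\}$. The overlap $O=\{v_+>0,\ v_->0\}\cap\frac12B$ has thickness at most $a$ and lies in $\{|y|\le C\sqrt a\}$. So the Newton potential $\mathcal N$ of $f\chi_O$ satisfies
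\[
\mathcal N\le Ca^{3/2}\log(R/\sqrt a)\le CR^3(a/R^2)^{5/4}.
\]
The function $W:=U-v_+-v_-$ obeys
\begin{equation}\label{W}
0\le W\le e,\qquad\Delta W\ge-f\chi_O\quad\text{in }\tfrac12B .
\end{equation}
Thus $(W-\mathcal N)_+$ is subharmonic, and it vanishes on the part of $\Gamma$ just described.

Let $Y\in\Gamma\cap\frac13B$ have $|y|<w$. For $4w\le r\le R/20$ that part of $\Gamma$ has capacity at least $cr^{d-2}$ in $B_r(Y)$. The usual iteration over dyadic radii gives $W(Y)\le\mathcal N(Y)+Ce(w/R)^{c'}$ with $c'=c'(d)>0$. On $\Gamma$ we also have $v_\pm\le Ca^2$. Hence $U\le CR^3(a/R^2+\bar e)^p$ on $\Gamma\cap\frac13B$, with $p=\min(5/4,1+c'/3)$. Now apply Lemma~\ref{split} to $\frac13B$, split along $\Gamma$.

(c) Take the ball of radius $R/200$ about the point of $\Gamma$ with the same $X'$ as the critical point. It is flat, and $U=0$ on its part of $\Gamma$. Apply Lemma~\ref{split} with $e=0$.
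\end{proof}

\begin{lemma}\label{definite}
Take a good pair. If $|t-t_Z|\le R/2$ and $A(t)<0$, then $U(\cdot,t,0)$ has no zero in $B$. There are also constants $c,\delta_1>0$ with the following property. Suppose that $A\ge bR^2$ for $|t-t_Z|\le R/2$, where $0<b\le1$, and that $\bar e\le\delta_1b$. Then in $cB$ the set $\{U=0\}$ is the region between two disjoint analytic graphs.
\end{lemma}

\begin{proof}
The first claim follows from $U\ge v_++v_-$. For the second, fix $n$ with $p^n\ge2$ and pass to the balls $8^{-l}B$, $l\le n$. By \eqref{descent} their gaps stay above $bR^2/2$, so $a=0$ each time. After $n$ applications of Lemma~\ref{super}(b) we have $\bar e\le C(\delta_1b)^2$. Lemma~\ref{super}(a), with $G_0$ a small multiple of $bR^2$, gives $U=0$ on $\Gamma$ in a smaller ball. By Lemma~\ref{split} with $e=0$, $U$ is there the sum of two one-sided solutions. Their graphs are disjoint by \eqref{opens} and \eqref{descent}.
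\end{proof}

\section{Contact of Finite and Infinite Order}\label{Ord}

\begin{proof}[Proof of Proposition~\ref{local}]
\emph{Step 1: the order of contact.} Let $r_i=8^{-i}$. Let $A_i$ and $\bar e_i$ belong to the pair of $u$ on $B_{r_i}(0)$, and put $F_i(z)=r_i^{-2}A_i(r_iz)$. We claim that one of two cases occurs. Either there are $j\ge2$, a fixed sign, and bounded numbers $b_i>0$ with $b_{i+1}\asymp b_i$ such that
\begin{equation}\label{finite}
F_i(z)=\pm b_i\bigl(z^j+o(1)\bigr)\quad\text{for }|z|\le\tfrac23,\qquad\bar e_i=o(b_i),
\end{equation}
or $F_i$ and $\bar e_i$ are $O(r_i^n)$ for every $n$. We speak of contact of \emph{finite} and \emph{infinite order}.

If $\beta>0$, then \eqref{finite} holds with $j=2$, by \eqref{start}. Let $\beta=0$. Regard $\mathcal X_i=(F_i,\bar e_i^{1/\sqrt p})$ as a vector in $H^2\oplus\R$, where $H^2$ is the Hardy space of the disc $|z|<3/4$. Then $\mathcal X_i\to0$. Lemmas~\ref{holo}(b) and \ref{super}(b) give
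\[
\mathcal X_{i+1}=\mathcal T\mathcal X_i+O\bigl(\|\mathcal X_i\|^{\sqrt p}\bigr),\qquad\mathcal T(F,c):=\bigl(64F(\cdot/8),0\bigr).
\]
The monomials $z^j$ are orthogonal eigenvectors of $\mathcal T$, with eigenvalues $8^{2-j}$. We argue as in Perron's theorem on difference equations, and may assume that no $\mathcal X_i$ vanishes. Let $\xi_i$ be the norm of the component of $\mathcal X_i$ in the span of $1,\dots,z^j$, and $\zeta_i$ the norm of the rest. Then
\[
\xi_{i+1}\ge8^{2-j}\xi_i-o(\xi_i+\zeta_i),\qquad\zeta_{i+1}\le8^{1-j}\zeta_i+o(\xi_i+\zeta_i).
\]
So $\zeta_i/\xi_i$ tends either to $0$ or to $\infty$. If it tends to $0$ for some $j$, the least such $j$ gives \eqref{finite}, and $j\ge2$ because $\mathcal X_i\to0$. Otherwise $\|\mathcal X_{i+1}\|=o(\|\mathcal X_i\|)$, and the order is infinite.

For finite order, $A_i(t)$ has the sign of $\pm t^j$ and size $\asymp b_ir_i^2$ when $r_i/32\le|t|\le r_i/4$. Apply Lemma~\ref{definite} to the balls of radius $r_i/100$ about the points $(0,t,0)$. Together with Lemma~\ref{where}, this gives alternative (ii). From now on the order is infinite, and we prove (i).

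\medskip\noindent\emph{Step 2: the size of the defect.} Work in a small closed ball about $0$. Let $g(t)$ be the length of the zero set of $u(\cdot,t,0)$. Let $e_*(t)$ be the largest value of $u$ at a critical point with second coordinate $t$. Put
\[
\varepsilon(t):=\max\bigl(g(t),e_*(t)^{1/p}\bigr),\qquad E(\rho):=\max_{|t|\le\rho}\varepsilon(t),\qquad\Lambda:=-\log E .
\]
The function $\varepsilon$ is upper semicontinuous and does not depend on $\eta$. By Lemma~\ref{super}(c) for balls about $0$, critical points near $0$ with $u>0$ satisfy $|y|\le|t|/10$ and $x=o(t)$. Hence $E(\rho)=O(\rho^n)$ for every $n$.

If $E(\rho)=0$ for some $\rho>0$, then the pair on a small ball has level $0$, and $A\equiv0$ by \eqref{gapreal}. This is (i). So assume that $\Lambda$ is finite. We shall reach a contradiction.

Let $Z_t$ be a minimum point of $u$ on the line $\R\times\{(t,0)\}$. For small $t$ and $0<R\le|t|$, call $(t,R)$ \emph{admissible} if
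\[
E(|t|+R')\le R'^{\,6}\qquad\text{for }R\le R'\le|t| .
\]
Then the pair on $B=B_R(Z_t)$ is good, and
\begin{equation}\label{pointwise}
\varepsilon(t)\le CR^{-3}\Bigl(\max_{|t'-t|\le R/2}|A(t')|+e(B)\Bigr).
\end{equation}
To see this, start from \eqref{start} at a radius $2^lR\in(|t|/2,|t|]$ and halve the radius repeatedly. At radius $R'$ we have $\bar e\le R'^{\,3}$, and $|A|\le CR'^{\,3}$ by \eqref{gapreal}. By \eqref{center} and \eqref{descent}, the three quantities that define goodness remain $o(1)$ as $t\to0$. Consider the zeros counted by $g(t)$ and the critical points with $u>0$ counted by $e_*(t)$. By flatness and Lemma~\ref{super}(c), they stay in the quarter of each successive ball. Now \eqref{gapreal} and Lemma~\ref{super}(b) give \eqref{pointwise}.

\medskip\noindent\emph{Step 3: three circles with errors.} Let $t_0\ne t$, $S=|t-t_0|$, $R_1\le S/2$ and $R_3\ge2S$. Suppose that $(t,\eta S)$ is admissible. Suppose also that either $t_0=0$, or $(t_0,R_1)$ is admissible and $R_3\le|t_0|$. We claim that, for every $n>0$,
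\begin{equation}\label{three}
\begin{split}
\varepsilon(t)\le C\exp(6\eta n)\Bigl[\,&R_1^{-6}\Bigl(\frac S{R_1}\Bigr)^nE(|t_0|+3R_1)^{c}+R_3^{-6}\Bigl(\frac S{R_3}\Bigr)^n\\
&+\sup_{R_1\le R\le R_3}R^{-6}\Bigl(\frac SR\Bigr)^nE(|t_0|+R)^p\Bigr],
\end{split}
\end{equation}
where $c>0$ is absolute and $C$ does not depend on $n$. If $t_0=0$, the first term may be dropped by letting $R_1\to0$.

Let $A_R$ be the gap on $B_R(Z_{t_0})$, and let $R_2=(1+4\eta)S$. The balls about $Z_{t_0}$ confine the critical point $Z_t$ to thin slabs. Hence $B_{\eta S}(Z_t)$ lies in $(1-2\eta)B_{R_2}(Z_{t_0})$. By \eqref{pointwise} and Lemma~\ref{holo},
\[
\varepsilon(t)\le CS^{-4}\Bigl(\max_{|z-t_0|\le(1-2\eta)R_2}|A_{R_2}(z)|+E(|t_0|+R_2)^p\Bigr).
\]
Consider the radii $R=R_2(1+\eta)^l$, $l\in\mathbb Z$, in $[R_1,R_3]$. On the disc $|z-t_0|<(1-\eta)R$, Lemma~\ref{holo}(b) gives
\[
|A_R|\le1,\qquad|A_R-A_{(1+\eta)R}|\le CR^{-1}E\bigl(|t_0|+(1+\eta)R\bigr)^p .
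\]
At the smallest radius, $|A_R|\le CR_1^{-1}E(|t_0|+3R_1)^c$ on that disc. This follows from \eqref{gapreal} and the two-constants theorem for $A_{3R_1}$, and then from Lemma~\ref{holo}(b).

Expand $A_{R_2}$ about $t_0$. For coefficients of degree less than $n+4$, telescope down to the smallest radius. For the others, telescope up to the largest. By Cauchy's estimates, a piece bounded by $\mathcal M$ on $|z-t_0|<(1-\eta)R$ contributes at most $C\mathcal M(R_2/R)^{n+4}$ to the maximum above. Summing over the radii gives \eqref{three}.

\medskip\noindent\emph{Step 4: $\Lambda$ grows faster than any power.} Let $\rho$ be small and $n=3\Lambda(\rho)$. Let $t$ maximize $\varepsilon(t)|t|^{-n}$ over $0<|t|\le4\rho$. Then
\[
\varepsilon(t)\ge E(\rho)(|t|/\rho)^n,\qquad(|t|/R)^nE(R)\le\varepsilon(t)\quad\text{for }R\le4\rho .
\]
The first inequality forces $|t|\le2\rho$. Since $E$ vanishes to infinite order, $(t,\eta|t|)$ is admissible and $R^{-6}E(R)^{(p-1)/2}\le1$ for $R\le4\rho$. Use \eqref{three} with $t_0=0$ and $R_3=4\rho$, and divide by $\varepsilon(t)$:
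\[
1\le C\exp\bigl(18\eta\Lambda(\rho)\bigr)\Bigl[\rho^{-6}\exp\bigl(-3\Lambda(\rho)\bigr)+\exp\bigl(-\tfrac{p-1}2\Lambda(4\rho)\bigr)\Bigr].
\]
Thus $\limsup_{\rho\to0}\Lambda(4\rho)/\Lambda(\rho)\le36\eta/(p-1)$. As $\eta$ is arbitrary,
\begin{equation}\label{fast}
\rho^N\Lambda(\rho)\to\infty\quad\text{as }\rho\to0,\qquad\text{for every }N .
\end{equation}

\medskip\noindent\emph{Step 5: such growth is impossible.} Fix $L\ge4$ so large that $pL\log L-c\exp(L-3)\le-p$. Then fix $\eta$ with $6\eta pL<(p-1)/2$. Let $\rho_0$ be small and $\rho_i=\frac12\rho_0(1+2^{-i})$. Since $\Lambda(\rho_0/2)<\infty$, there is a first index $j$ with $\Lambda(\rho_{j+1})\le2\Lambda(\rho_j)$. Then $\Lambda(\rho_i)\ge2^i$ for $i\le j$.

Put $N=8L2^j$. By \eqref{fast} the function $-|t|^N\log\varepsilon(t)$ attains its minimum over $0<|t|\le\rho_j$. Let $t$ be a minimum point, and set
\[
\rho=|t|,\qquad\ell=-\log\varepsilon(t),\qquad h=\rho/N .
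\]
The choice of $j$ and $N$ forces $\rho\le\frac12(\rho_j+\rho_{j+1})$, so $\rho+Lh\le\rho_j$. Minimality gives
\begin{equation}\label{profile}
\Lambda(\rho+\tau h)\ge\ell(1+\tau/N)^{-N}\ge\ell\exp(-\tau),\qquad|\tau|\le L .
\end{equation}

We also have $\Lambda(\rho+R)\ge c'R^{-1/2}$ for $\eta h\le R\le\rho$, with $c'=c'(\eta,L)>0$. If $R\ge\rho^2$, this follows from $\Lambda(2\rho)\ge1/\rho$. If $R<\rho^2$, let $i\le j$ be the largest index with $\rho+R\le\rho_i$. Whether $i=j$ or $i<j$, we have $R\ge c'\rho2^{-i}$. Hence $\Lambda(\rho+R)\ge2^i\ge c'\rho/R\ge c'R^{-1/2}$.

Consequently $\log(1/h)=o(\ell)$ as $\rho_0\to0$, and the admissibility conditions of Step~3 hold for
\[
t_0=(1-L/N)t,\qquad S=Lh,\qquad R_1=h,\qquad R_3=2Lh .
\]
Take $n=pL\ell$ in \eqref{three}, and use \eqref{profile}. Up to $o(\ell)$, the logarithms of the three terms in brackets are at most
\[
\bigl(pL\log L-c\exp(L-3)\bigr)\ell,\qquad-pL\ell\log2,\qquad-p\ell\min_{1-L\le\tau\le L}\bigl[L\log(1+\tau/L)+\exp(-\tau)\bigr].
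\]
The last minimum equals $1$. Indeed, the derivative $(1+\tau/L)^{-1}-\exp(-\tau)$ is non-positive on $[1-L,0]$ and non-negative on $[0,L]$. So all three quantities are at most $-p\ell$, and \eqref{three} gives
\[
-\ell\le\bigl(6\eta pL-p+o(1)\bigr)\ell .
\]
This is false for small $\rho_0$.
\end{proof}

\section{Critical Field Strengths and Quadrature Domains}\label{Crit}

We turn to the second main result.

\begin{theorem}\label{main2}
Let $Q$ be as in Theorem~\ref{main}. In every bounded interval there are only finitely many $\lambda>0$ for which $\partial S_{\lambda Q}$ has a singular point. For all other $\lambda$ the support is a compact manifold with real analytic boundary.
\end{theorem}

We need a criterion that rules out singular points. It is a variant of the classical directional monotonicity lemma (see \cite{PSU}).

\begin{lemma}\label{direct}
Let $Z$ be a singular point of $U$ whose quadratic form depends only on $(x,t)$, and let $B=B_R(Z)$ be sufficiently flat. Let $T$ be an infinitesimal rigid motion of the $(x,t)$-plane, with $|T|\le2$ on $B$ and $T(Z)$ not parallel to $\PT e_x$. If $0<\varepsilon\le1$ and $|\nabla f|\le\varepsilon/10$ on $B$, then the quadratic mean over $B$ of
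\[
\bigl(\varepsilon R|x-x_Z|-T\cdot\nabla U\bigr)_+
\]
is at least $c\varepsilon R^2$, where $c=c(d)>0$.
\end{lemma}

\begin{proof}
The functions $\psi_\pm=\varepsilon U-(T\pm\frac14\varepsilon R\PT e_x)\cdot\nabla U$ vanish where $U=0$, and $\Delta\psi_\pm\ge\varepsilon/2$ elsewhere. So their positive parts are subharmonic. If the conclusion fails, flatness makes these small compared with $\varepsilon R^2$, first in mean and then uniformly on $\frac12B$. Nondegeneracy gives $\psi_\pm\le0$ on $\frac14B$. The quadratic form of $U$ at $Z$ is then monotone in two independent directions of the $(x,t)$-plane. So it vanishes, which is impossible.
\end{proof}

We shall also use that, by \eqref{W} and Caccioppoli's inequality, the quadratic mean of $\nabla W$ over $\frac13B$ is at most
\begin{equation}\label{cacc}
CR^2\bigl(\bar e+(a/R^2)^{3/2}\bigr).
\end{equation}
This holds because $|O|\le CR^{d+1}(a/R^2)^{3/2}$.

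\begin{proof}[Proof of Theorem~\ref{main2}]
For small $\lambda$ the support is the complement of separated caps \cite{BDSW}. So if the theorem fails, there is a strictly monotone sequence $\theta_k\to\theta$, with $K_\theta$ of positive measure, and there are singular points $Z_k$ of $K_{\theta_k}$ converging to some $\PT x_0\in\Sigma$. In the chart at $\PT x_0$ we obtain solutions $u_k\to u$. By \eqref{mono}, $u_k-u$ has a fixed sign and
\begin{equation}\label{strict}
c|\theta_k-\theta|\,u\le|u_k-u|\le C|\theta_k-\theta| .
\end{equation}
By nondegeneracy and (O2), the origin is singular for $u$. Also $Z_k=(x_k,t_k,0)\ne0$, since otherwise \eqref{strict} would give the two quadratic forms at $0$ different traces.

Suppose $P_0$ has rank two. By (O3) there is $r_0>0$ such that, for large $k$, the only zero of $u_k$ in $B_{r_0}(Z_k)\cap\{y=0\}$ is $Z_k$. Likewise $0$ is an isolated zero of $u$ on $\{y=0\}$. The two zero sets are nested, so $Z_k=0$, a contradiction. We may therefore assume $P_0=\frac12x^2$.

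\medskip\noindent\emph{Comparison of the pairs.} Let $B_i=B_{r_i}(0)$ for $i\ge i_0$. We take $i_0$ large and then $k$ large, and $o(1)$ refers to this order of limits. Let $\bar e_ir_i^3$ now be the larger of the critical levels of $u$ and $u_k$ on $2B_i$. Form the pairs of $u$ and $u_k$ on $B_i$ at this common level, with gaps $A_i$ and $\tilde A_i$.

The sets $O_\pm$ of the smaller solution lie in those of the larger one, as one sees by following a line parallel to $\PT e_x$ up to $\partial(2B_i)$. So the pairs are ordered. The differences $\varphi_\pm$ of their Legendre transforms have one sign, solve linear elliptic equations, and vanish for $\xi=0$. Put
\[
D_i=|\tilde A_i-A_i|,\qquad d_i=r_i^{-2}D_i(0).
\]
The boundary Harnack inequality and Schauder estimates give
\begin{equation}\label{harnack}
|D^l\varphi_\pm|\le Cd_ir_i^{3-l}\quad(l\le3),\qquad D_i(t)\asymp d_ir_i^2\quad(|t|\le r_i/2),
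\end{equation}
the first on the half-balls of radius $\frac34r_i$. As long as $d_i$ and $\bar e_i$ are small, the pair of $u_k$ is good and we may pass to $i+1$. By \eqref{descent} and Lemma~\ref{super}(b),
\begin{equation}\label{recur}
d_{i+1}=64d_i+O(\bar e_i),\qquad\bar e_{i+1}\le C(a_i+d_i+\bar e_i)^p,
\end{equation}
where $a_i=r_i^{-2}\max_{|t|\le r_i/2}(-A_i)_+$. Let $M$ be a large constant. We distinguish three cases.

\medskip\noindent\emph{Case 1: infinite order.} Here $u=v_++v_-$ and $A\equiv0$ in a fixed small ball. Splitting $u_k$ along $\Gamma$ shows that its critical level and its gap are $O(|\theta_k-\theta|)$. On a smaller fixed ball $B_i$, \eqref{recur} gives $\bar e_i=O(|\theta_k-\theta|^p)$. By \eqref{strict} and \eqref{harnack} we have $d_i\ge c|\theta_k-\theta|$. So Lemma~\ref{definite} excludes singular points of $u_k$ from a fixed neighborhood of $0$, a contradiction.

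\medskip\noindent\emph{Case 2: finite order and $\beta=0$.} Then \eqref{finite} holds with $b_i\to0$. Stop at the first $i$ with $d_i\ge Mb_i$ or $r_i\le8M|Z_k|$, and write $r=r_i$, $b=b_i$. Up to this index, \eqref{recur} gives $d_i\le Cb_i$ and $\bar e_i\le Cb_i^p$. Moreover, $|Z_k|\le r/M$. If $d_i\ge Mb$, then $|\tilde A_i|\ge br^2$ for $|t|\le r/2$, and Lemma~\ref{definite} gives a contradiction.

Otherwise $\tau:=|t_k|/r$ lies in $[1/(9M),1/M]$, since $x_k=o(r)$. If $|\tilde A_i(t_k)|\ge\frac12br^2\tau^j$, we apply Lemma~\ref{definite} to a smaller ball about $Z_k$. If not, then $D_i(t_k)\le2br^2\tau^j$, and \eqref{harnack} gives $|D_i'(t_k)|\le Cbr\tau^j$ with $C$ independent of $M$. But $|A_i'(t_k)|=(j+o(1))br\tau^{j-1}$. So $\sigma:=\tilde A_i'(t_k)$ satisfies $|\sigma|\ge br\tau^{j-1}$, while $|\tilde A_i''|\le Cb$. Take $R_0$ to be a small fixed multiple of $r$. On $B_{R_0}(Z_k)$ the pair of $u_k$ then has deviation $o(1)$, and
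\[
|A'-\sigma|\le|\sigma|/4,\qquad\bar e=o(|\sigma|/R_0),\qquad|\sigma|/R_0=o(1).
\]

Fix a small $\vartheta>0$. Pass through the radii $R=8^{-l}R_0$ about $Z_k$ until $\vartheta\le|\sigma|/R<8\vartheta$. We claim that the pairs remain good, with $|A'-\sigma|\le|\sigma|/2$ and $\bar e\le\delta_1|\sigma|/R$. Suppose that this holds at radius $R$. Since $Z_k$ is singular, Lemma~\ref{definite} forces $|A(t_k)|\le2|\sigma|R$. So the next value of $\bar e$ is at most $C(|\sigma|/R)^p$, by Lemma~\ref{super}(b). Now sum \eqref{descent} over the radii. The slope changes in total by at most $(C\vartheta^{p-1}+o(1))|\sigma|$, and the deviation stays below $C\vartheta^p+o(1)$. With \eqref{center}, this proves the claim.

On the last ball let $\bar\gamma$ be the average of the two slopes $\partial_t\gamma_\pm(t_k,0)$. With $\alpha=\alpha_+=\alpha_-$, put
\[
T=\PT e_t+\bar\gamma\,\PT e_x+2\alpha\bigl((t-t_k)\PT e_x-(x-x_k)\PT e_t\bigr).
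\]
We have $\partial_xv_\pm=\xi$ and $\partial_tv_\pm=-\partial_t\omega_\pm$. By the definition of the deviation,
\[
\partial_t\omega_\pm=\xi\bigl(\partial_t\gamma_\pm(t_k,0)+2\alpha(t-t_k)\bigr)+O(\delta R^2).
\]
Together with \eqref{cacc}, this gives, in quadratic mean over $B_{R/3}(Z_k)$,
\[
T\cdot\nabla u_k=-\tfrac12A'(t_k)|x-x_k|+O\bigl((\vartheta^p+o(1))R^2\bigr).
\]
As $|A'(t_k)|\asymp\vartheta R$ and $\nabla f=o(1)$, this contradicts Lemma~\ref{direct} for $T$ or $-T$, with $\varepsilon\asymp\vartheta$.

\medskip\noindent\emph{Case 3: $\beta>0$.} Fix a small $\vartheta$, and stop at the first $i$ with $d_i\ge\vartheta$ or $r_i\le8M|Z_k|$. Write $r=r_i$. Up to this index, \eqref{start} and \eqref{recur} give $d_l\le C\vartheta$ and $\bar e_l\le C\vartheta^p$. Reading \eqref{recur} backwards gives $d_{i-n}\le C(64^{-n}\vartheta+\vartheta^p)$. Here $n$ may be any fixed number, because $i\to\infty$ with $k$.

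Apply \eqref{harnack} at the index $i-n$, and then Lemma~\ref{holo}(a) $n$ times. At the index $i$ this gives
\[
|D^2\varphi_\pm|\le C(8^{-n}\vartheta+8^n\vartheta^p)\,r\le C\vartheta^{p'}r,\qquad p'=\tfrac12(1+p),
\]
for the choice $8^n\asymp\vartheta^{(1-p)/2}$. Hence in $\frac12B_i$ the pair of $u_k$ consists of translates of $V_\pm$ by $O(r^2)$ in the $x$-direction, up to an error $O(\vartheta^{p'}r^3)$.

The functions $V_\pm$ and $f$ are even in $t$. So $|u_k(x,t,y)-u_k(x,-t,y)|$ is subharmonic, of size $O(\vartheta^{p'}r^3)$, and zero for $t=0$. It follows that $|\partial_tu_k|\le C\vartheta^{p'}r^2$ on $\frac13B_i\cap\{t=0\}$. Put
\[
T=-\PT e_t-(\alpha_++\alpha_-)(t\PT e_x-x\PT e_t),\qquad\psi=\beta t|x|-T\cdot\nabla u_k .
\]
The computation of Case~2 and \eqref{cacc} show that $\psi=O(\vartheta^{p'}r^2)$ in quadratic mean. The same bound holds pointwise on $\{t=0\}$, and also on $\{u_k=0\}$, where $x=O(r^2)$. On $\{t>0,\ u_k>0\}$ we have $\Delta\psi\ge-o(1)$. Apply the mean value inequality to $(\psi-C\vartheta^{p'}r^2)_+\chi_{\{t>0\}}$. It gives
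\[
T\cdot\nabla u_k\ge\beta t|x|-C\vartheta^{p'}r^2\qquad\text{on }\tfrac14B_i\cap\{t>0\}.
\]

Let $c>0$ be a small constant independent of $\vartheta$. If $t_k\ge c\sqrt\vartheta\,r$ and $\vartheta$ is small, the last inequality contradicts Lemma~\ref{direct} on $B_{t_k/2}(Z_k)$, with $\varepsilon=\min(\beta,1)$. Negative $t_k$ are treated in the same way. Hence $|t_k|<c\sqrt\vartheta\,r$, and we stopped because $d_i\ge\vartheta$. Now
\[
\tilde A_i=\beta t^2\pm D_i+O(\vartheta^pr^2),\qquad D_i\asymp\vartheta r^2 .
\]
With the minus sign, $\tilde A_i(t_k)<0$. With the plus sign, $\tilde A_i\ge c'\vartheta r^2$ for all $|t|\le r/2$. Either way Lemma~\ref{definite} shows that $Z_k$ is not singular. This completes the proof.
\end{proof}

Both theorems have a Euclidean counterpart. For $\nu=\sum_{i=1}^m q_i\delta_{\PT a_i}$ in $\R^d$ with $q_i>0$, let $w_\nu\ge0$ be the compactly supported solution of $\Delta w=\chi_{\{w>0\}}-\nu$. Then $\Omega(\nu)=\{w_\nu>0\}$ is the quadrature domain of $\nu$ for subharmonic functions, and $\lambda\mapsto\Omega(\lambda\nu)$ is the Hele-Shaw flow with these sources.

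\begin{theorem}
Let $d\ge3$, and let the points $\PT a_i$ lie in a two-dimensional plane. Then $\Omega(\nu)$ has the homotopy type of a finite graph. Its boundary is real analytic outside finitely many points and closed analytic curves. The flow $\Omega(\lambda\nu)$ has only finitely many singular times in each bounded interval.
\end{theorem}

\begin{proof}
Place the points in $\{y=0\}$, and dilate the stereographic chart by $1/\varepsilon$. With suitably scaled charges, the spherical problem becomes $\Delta w=f(\varepsilon X)\chi_{\{w>0\}}-\nu$. By comparison, its solutions converge to $w_\nu$ as $\varepsilon\to0$. The conformal factor tends to $1$, and after an affine normalization $\pi$ tends to $(x,t,|X|^2)$. By Lemma~\ref{convex}, $w_\nu$ is a convex function of these three variables.

Lemma~\ref{where} follows as before. Since $w_\nu$ has compact support, it is non-increasing in $|y|$, so $\Omega(\nu)$ retracts onto its planar section. For $\lambda<\lambda'$, comparison gives $w_{\lambda'\nu}\ge(\lambda'/\lambda)w_{\lambda\nu}$. It also bounds $w_{\lambda'\nu}-w_{\lambda\nu}$ by the Newton potential of $(\lambda'-\lambda)\nu$. This yields \eqref{strict}. For small $\lambda$ the domain is a union of separated balls. All remaining arguments are local and apply with $f\equiv1$.
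\end{proof}

\begin{problem}
The position of the sources was used to ensure that a contact between two regions degenerates along at most one curve. For four or more sources in general position this need not be so. Are Theorem~\ref{main2} and the finiteness of the Betti numbers of $S_Q$ still true? Even for sources on a great two-sphere, can the Betti numbers be bounded in terms of $m$ and $d$ alone?
\end{problem}

\end{document}
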